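\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hei}{{\mathbb H}_{1}}
\newcommand{\Mod}{{\rm Mod}_4}
\newcommand{\bd}{\partial}
\newcommand{\bdyP}{\partial_{\rm P}}
\newcommand{\dist}{{\rm dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{observ}{Observation}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}

\begin{document}

\title{Prime ends of collared domains in the Heisenberg group $\Hei$:\\ an elementary proof of the extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Carath\'eodory-type theorem of Adamowicz and Warhurst on the prime end extension of quasiconformal mappings of collared domains in $\Hei$. Apart from the basic geometry of the group, the only result we quote is the quasi-invariance of the modulus. In particular, the theory of Loewner spaces is not needed.
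\end{abstract}

\section{Introduction}

A conformal map of the disk need not extend continuously to the circle. Carath\'eodory~\cite{car} discovered that it always extends homeomorphically once the boundary of the image is replaced by the set of its prime ends. N\"akki~\cite[Section 4]{na} defined prime ends in $\R^n$ by means of the conformal modulus and proved the corresponding theorem for quasiconformal mappings of collared domains. Ilyutko--Sevost'yanov~\cite{is} carried his boundary correspondence over to Riemannian manifolds. For the different prime ends of Adamowicz--Bj\"orn--Bj\"orn--Shanmugalingam~\cite{abbs}, extension theorems in metric spaces are due to Adamowicz~\cite{ad} and Kline--Lindquist--Shanmugalingam~\cite{kls}. When applied to quasiconformal mappings, these require assumptions on the target domain.

This note concerns the extension theorem of Adamowicz--Warhurst~\cite[Theorem 3.7]{aw}: \emph{every quasiconformal mapping of a collared domain $\Om\subset\Hei$ onto an arbitrary domain $\Om'\subset\Hei$ extends to a homeomorphism of $\overline\Om$ onto $\Om'\cup\bdyP\Om'$}, see Theorem~\ref{thm-main} below. The Euclidean proof rests on a lower bound for the modulus obtained from curves lying on spheres, see V\"ais\"al\"a~\cite[Section 10]{va}. Heisenberg spheres carry too few horizontal curves for this. The proof in \cite{aw} therefore draws on the Loewner property of $\Hei$, its passage to uniform subdomains (Bonk--Heinonen--Koskela~\cite{bhk}), a result of Herron on sets with touching closures, the uniformity of balls (Capogna--Garofalo~\cite{cg}) and a lemma on impressions from \cite{abbs}. We use none of these.

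Section~\ref{sec-prel} contains the notation and one application of Fubini's theorem. In Section~\ref{sec-pe}, after recalling prime ends, we prove the theorem in three steps. First, we recover V\"ais\"al\"a's bound directly, by letting the curves leave the sphere in a controlled way (Lemma~\ref{lem-lower}). Next, we show that if a boundary point lies in the impression of a prime chain, then the domains of the chain form a neighborhood base at this point (Lemma~\ref{lem-base}). This one statement shows that impressions are points, that they determine the prime end, and that the two topologies agree. Diameters and mutual distances of cross-sets need not be studied. Finally, we obtain a prime chain at each boundary point by cutting the unit ball with Euclidean planes, so that all the pieces are convex (Lemma~\ref{lem-exist}).

Several of the ideas are borrowed. The reduction to the identity map is the scheme of \cite{na}, followed in \cite{aw,is}. Testing a chain against a fixed arc, as in the second half of Lemma~\ref{lem-base}, is also part of that scheme, see \cite[Lemma 2]{is}. A comparison of chains with balls, for the prime ends of \cite{abbs}, appears in \cite[Section 2]{kls}. Lemma~\ref{lem-aver} is the translation argument of Varopoulos for the Poincar\'e inequality, see Haj\l asz--Koskela~\cite[Proposition 11.17]{hak}. For continua, bounds like that of Lemma~\ref{lem-lower} are known from Heinonen--Koskela~\cite{hk} and \cite{bhk}. Our derivation combines chains of balls, as used there, with averaging over curves in the spirit of Semmes~\cite{se}.

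\section{Preliminaries}\label{sec-prel}

Here we fix the notation, choose a standard curve between any two points and recall the modulus.

\subsection{The Heisenberg group $\Hei$}

The group $\Hei$ is $\mathbb C\times\R$ with the product, norm and metric
\[
(z,t)(z',t')=(z+z',\,t+t'+2\,{\rm Im}(z\overline{z'})),\qquad \|(z,t)\|=(|z|^4+t^2)^{1/4},\qquad d(p,q)=\|p^{-1}q\|.
\]
Open balls and spheres are denoted by $B(p,r)$ and $S(p,r)$, and $10B(p,r)=B(p,10r)$. Balls are convex subsets of $\R^3$, since left translations are affine. The Lebesgue measure $\lambda$ is invariant under both left and right translations, and $\lambda(B(p,r))=r^4\lambda(B(0,1))$. Closures and boundaries are taken in the one-point compactification $\Hei\cup\{\infty\}$.

\subsection{Rectifiable curves}

A piecewise smooth curve $(z,t)$ is horizontal if $\dot t=2\,{\rm Im}(z\overline{\dot z})$. Its length is then the Euclidean length of its projection $z$. Given $g=(z,t)$, consider the plane path which starts at $0$, runs once around the square $[0,\frac12\sqrt{|t|}]^2$, clockwise if $t>0$ and counterclockwise otherwise, and then goes straight to $z$. Its horizontal lift $\sigma_g:[0,1]\to\Hei$, taken with constant speed, joins $0$ to $g$ and has length $2\sqrt{|t|}+|z|\le3\|g\|$. The map $(g,u)\mapsto\sigma_g(u)$ is Borel. We put
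\[
[y,y']:=y\,\sigma_{y^{-1}y'}.
\]
This is a curve from $y$ to $y'$ of length at most $3d(y,y')$.

\begin{lem}\label{lem-aver}
Let $B=B(p,r)$ and $B'=B(p',r')$, where $d(p,p')\le r$ and $r/2\le r'\le r$. Then $[y,y']\subset10B$ for all $y\in B$ and $y'\in B'$. Moreover, there is an absolute constant $C$ such that for every Borel function $\varrho\ge0$,
\[
\frac1{\lambda(B)\lambda(B')}\int_B\int_{B'}\Big(\int_{[y,y']}\varrho\,dl\Big)\,dy'\,dy\le C\Big(\int_{10B}\varrho^4\,d\lambda\Big)^{1/4}.
\]
\end{lem}

\begin{proof}
Substitute $y'=yg$, so that $\|g\|<3r$. For every such $g$ the curve $\sigma_g$ has length less than $9r$, whence $y\sigma_g\subset 10B$ for all $y\in B$. By the right invariance of $\lambda$, the triple integral is at most
\[
9r\int_{B(0,3r)}\int_0^1\int_B\varrho(y\sigma_g(u))\,dy\,du\,dg\le Cr^5\int_{10B}\varrho\,d\lambda .
\]
Divide by $\lambda(B)\lambda(B')$, which is comparable to $r^8$, and apply H\"older's inequality.
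\end{proof}

\subsection{Modulus of curve families and quasiconformal mappings}

Let $A,A'$ be subsets of a domain $\Om$. A Borel function $\varrho\ge0$ is \emph{admissible} if $\int_\gamma\varrho\,dl\ge1$ for every rectifiable curve $\gamma$ joining $A$ to $A'$ in $\Om$. The modulus $\Mod(A,A',\Om)$ is the infimum of $\int\varrho^4d\lambda$ over all admissible $\varrho$. As in \cite{aw}, constant curves are allowed, so the modulus is infinite if $A\cap A'\ne\emptyset$.

If $A\subset B(x,r)$ and $A'\cap B(x,R)=\emptyset$, where $r<R$, then the function equal to $1/(d(x,\cdot)\log(R/r))$ on $B(x,R)\setminus B(x,r)$ and to zero elsewhere is admissible. Hence
\begin{equation}\label{upper}
\Mod(A,A',\Om)\le 4\lambda(B(0,1))\,\big(\log(R/r)\big)^{-3}.
\end{equation}

We need only one property of a quasiconformal homeomorphism $f:\Om\to\Om'$ between domains in $\Hei$, which is part of its geometric definition. There is a constant $K\ge1$ such that
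\begin{equation}\label{qc}
K^{-1}\Mod(A,A',\Om)\le\Mod(f(A),f(A'),\Om')\le K\,\Mod(A,A',\Om)\qquad\text{for all }A,A'\subset\Om.
\end{equation}
For the equivalence of the metric and geometric definitions see Kor\'anyi--Reimann~\cite{kr} and \cite[Theorem 9.8]{hkst}.

\section{Prime ends in the Heisenberg group $\Hei$}\label{sec-pe}

We begin with the formal properties of prime ends in an arbitrary domain. We then estimate the modulus in uniform domains and apply the estimate to collared ones.

\subsection{N\"akki's prime ends}\label{sec-nakki}

\begin{defn}[cf. Definitions 3.1--3.4 in \cite{aw}]
A \emph{cross-set} of a domain $\Om$ is a connected, relatively closed set $E\subset\Om$ such that $\Om\setminus E$ has exactly two components, and the closures of $E$ and of both components meet $\bd\Om$. A sequence $\{E_k\}$ of cross-sets is a \emph{chain} if $E_{k-1}$ and $E_{k+1}$ lie in different components of $\Om\setminus E_k$ for all $k\ge2$. We write $D_k$ for the component of $\Om\setminus E_k$ containing $E_{k+1}$, and call $\bigcap_k\overline{D_k}$ the \emph{impression}. The chain is \emph{prime} if
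\begin{itemize}
\item[(a)] $\Mod(E_k,E_{k+1},\Om)<\infty$ for every $k$,
\item[(b)] $\Mod(E_k,F,\Om)\to0$ for every continuum $F\subset\Om$.
\end{itemize}
Prime chains $\{E_k\}$ and $\{E'_l\}$ are \emph{equivalent} if every $D_k$ contains $E'_l$ for all large $l$, and every $D'_l$ contains $E_k$ for all large $k$. The classes $[E_k]$ are the \emph{prime ends} of $\Om$, and they form the set $\bdyP\Om$.
\end{defn}

Call two families of sets \emph{cofinal} if each member of either family contains a member of the other.

\begin{observ}\label{obs-chain}
Let $\{E_k\}$ be a prime chain in a domain $\Om$.
\begin{itemize}
\item[(1)] The sets $\Om\setminus D_k$ are connected, $D_{k+1}\subset D_k$, and $\Mod(\Om\setminus D_k,D_{k+1},\Om)<\infty$.
\item[(2)] If a continuum $F\subset\Om$ meets $E_1$, then $F\cap D_k=\emptyset$ for large $k$, and $\Mod(D_k,F,\Om)\to0$.
\item[(3)] The impression is a nonempty subset of $\bd\Om$.
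\item[(4)] A prime chain $\{E'_l\}$ is equivalent to $\{E_k\}$ if and only if $\{D'_l\}$ and $\{D_k\}$ are cofinal.
\end{itemize}
\end{observ}

\begin{proof}
We use repeatedly that a connected subset of $\Om\setminus E_k$ either lies in $D_k$ or misses it.

(1) Since $\Om$ is connected, the second component of $\Om\setminus E_k$ has a limit point in $E_k$. So $\Om\setminus D_k$ is connected. This set contains $E_k$ and misses $E_{k+1}$, hence it misses $D_{k+1}$. A curve joining it to $D_{k+1}$ meets both $E_k$ and $E_{k+1}$, and (a) applies.

(2) For large $k$, condition (b) shows that $F$ misses $E_k$. It then misses $D_k$, because $E_1$ does. So every curve from $F$ to $D_k$ meets $E_k$, and (b) applies again.

(3) The impression is nonempty by compactness. It misses $\Om$, because $F$ in (2) can be chosen to contain a neighborhood of any given point of $\Om$.

(4) If $E'_l\subset D_k$, then the connected set $\Om\setminus D_k$ either lies in $D'_l$ or misses it. For large $l$ the first case is excluded by (3), so $D'_l\subset D_k$. By symmetry, equivalence implies cofinality. The converse holds since $E_m\subset D_k$ and $E'_m\subset D'_k$ for $m>k$.
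\end{proof}

By (4), the impression depends only on the prime end, and for an open set $V\subset\Om$ we may define
\[
V^*:=V\cup\{[E_k]\in\bdyP\Om:\ D_k\subset V\text{ for some }k\}.
\]
These sets form a base of the \emph{prime end topology} on $\Om\cup\bdyP\Om$.

\begin{observ}\label{obs-transfer}
A quasiconformal mapping $f$ of $\Om$ onto $\Om'$ extends, by $[E_k]\mapsto[f(E_k)]$, to a homeomorphism $f_{\rm P}:\Om\cup\bdyP\Om\to\Om'\cup\bdyP\Om'$.
\end{observ}

\begin{proof}
The closure of a subset of $\Om$ meets $\bd\Om$ exactly when the subset is not relatively compact in $\Om$. Thus the homeomorphisms $f$ and $f^{-1}$ preserve cross-sets, chains and equivalence. By \eqref{qc} they preserve (a) and (b). So $f_{\rm P}$ is a bijection, and $f_{\rm P}(V^*)=f(V)^*$.
\end{proof}

\subsection{The modulus in uniform domains}

\begin{defn}
A domain $U\subset\Hei$ is \emph{uniform} if there are constants $0<\alpha\le1\le\beta$ with the following property. Any $a,a'\in U$ are joined in $U$ by a curve of length at most $\beta d(a,a')$, each point $p$ of which satisfies $\dist(p,\Hei\setminus U)\ge\alpha\tau$. Here $\tau$ is the length of the shorter of the two parts into which $p$ divides the curve.
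\end{defn}

The next lemma is the counterpart of \cite[Theorem 10.12]{va}.

\begin{lem}\label{lem-lower}
Let $U$ be uniform, $x\in\Hei\setminus U$ and $0<r<R$. If each of the sets $A,A'\subset U$ meets $S(x,s)$ for all $s\in(r,R)$, then
\[
\Mod(A,A',U)\ge c\log(R/r),\qquad\text{where }c=c(\alpha,\beta)>0.
\]
\end{lem}

\begin{proof}
We may assume that $A\cap A'=\emptyset$. Let $\varrho$ be admissible and fix $s\in(r,R)$. Choose points $a^-\in A$ and $a^+\in A'$ on $S(x,s)$. Join them by a curve $\gamma:[-L,L]\to U$ as in the definition, parametrized by arc length, so that $L\le\beta s$. Put $\varepsilon=\alpha/20$, $q=1-\varepsilon$ and
\[
\tau_j=q^jL,\qquad B_j^\pm=B\big(\gamma(\pm(L-\tau_j)),\,\varepsilon\tau_j\big),\qquad j=0,1,2,\dots
\]
Every $y\in10B_j^\pm$ satisfies
\[
\dist(y,\Hei\setminus U)\ge\alpha\tau_j/2\qquad\text{and}\qquad|d(x,y)-s|\le d(y,a^\pm)\le2\tau_j.
\]
Thus $10B_j^\pm\subset U$. Since $x\notin U$, we also get $s\le d(x,y)+2\tau_j\le(1+4/\alpha)\,d(x,y)$, and therefore
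\begin{equation}\label{shell}
\Big|\log\frac{d(x,y)}s\Big|\le\frac{2\tau_j}{\min\{s,d(x,y)\}}\le Mq^j,\qquad M:=2\beta(1+4/\alpha).
\end{equation}
In other words, $10B_j^\pm$ lies in the shell $N_j(s):=\{y:|\log d(x,y)-\log s|\le Mq^j\}$.

Pick a point $y_0^+=y_0^-$ in $B_0^+=B_0^-$ and points $y_j^\pm\in B_j^\pm$, $j\ge1$, independently and uniformly at random. The centers of $B_j^\pm$ and $B_{j+1}^\pm$ are at most $\tau_j-\tau_{j+1}=\varepsilon\tau_j$ apart, so Lemma~\ref{lem-aver} applies to these balls. The curves $[y_j^\pm,y_{j+1}^\pm]$ lie in $U$, have summable lengths and converge to $a^\pm$. Together with $a^\pm$ they form a rectifiable curve joining $A$ to $A'$ in $U$, along which $\varrho$ has integral at least $1$. Taking expectations and using Lemma~\ref{lem-aver} and \eqref{shell}, we obtain
\[
1\le2C\sum_{j=0}^\infty\Big(\int_{N_j(s)}\varrho^4\,d\lambda\Big)^{1/4}\qquad\text{for every }s\in(r,R).
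\]
Integrate this against the probability measure $ds/(s\log(R/r))$ on $(r,R)$. For fixed $y$, the set of $s$ with $y\in N_j(s)$ has $ds/s$-measure at most $2Mq^j$. So H\"older's inequality and Fubini's theorem give
\[
1\le2C\sum_{j=0}^\infty\Big(\frac{2Mq^j}{\log(R/r)}\int\varrho^4\,d\lambda\Big)^{1/4}.
\]
The lemma follows by summing the geometric series.
\end{proof}

\subsection{Collared domains and the extension theorem}

From now on $B=B(0,1)$.

\begin{defn}[cf. Definitions 3.9 and 3.11 in \cite{aw}]\label{def-collar}
A domain $\Om$ is \emph{collared at} $x\in\bd\Om$ if there are a uniform domain $U\subset\Om$, containing all points of $\Om$ near $x$, and a quasiconformal mapping $h$ of $U$ onto $B$ which extends to a homeomorphism $h:U\cup\Sigma\to B\cup T$. Here $x\in\Sigma\subset\bd\Om$, and $T\subset\bd B$ is a neighborhood of $h(x)$ in $\bd B$. The domain is \emph{collared} if it is collared at each boundary point.
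\end{defn}

In \cite{aw} one has $\Sigma=\bd U\cap\bd\Om$, and $T$ is closed and connected, but we do not need this. See also Remark~\ref{rem-conv}.

If $\Om$ is collared at $x=\infty$, we fix a finite point $o\in\Sigma$ and put $S(\infty,r)=S(o,1/r)$ and $B(\infty,r)=\{y:d(o,y)>1/r\}\cup\{\infty\}$. Estimate \eqref{upper} and Lemma~\ref{lem-lower} involve only the ratio of the radii. Hence they hold at $x=\infty$, and this case needs no separate treatment.

\begin{lem}\label{lem-base}
Let $\Om$ be collared at $x$, and let $x$ belong to the impression of a prime chain $\{E_k\}$. Then the families $\{D_k\}$ and $\{\Om\cap B(x,r)\}_{r>0}$ are cofinal.
\end{lem}

\begin{proof}
If $\Om\cap B(x,R)\subset U$, and $A,A'\subset\Om$ both meet $S(x,s)$ for all $s\in(r,R)$, then Lemma~\ref{lem-lower} gives
\begin{equation}\label{lower}
\Mod(A,A',\Om)\ge\Mod(A\cap U,A'\cap U,U)\ge c\log(R/r).
\end{equation}

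Suppose that $x\in\overline{\Om\setminus D_k}$ for some $k$. Then the connected sets $\Om\setminus D_k$ and $D_{k+1}$ both accumulate at $x$, so they meet all small spheres about $x$. Letting $r\to0$ in \eqref{lower} contradicts Observation~\ref{obs-chain}(1). Hence every $D_k$ contains some $\Om\cap B(x,r)$.

Conversely, let $R$ be so small that $\Om\cap B(x,R)\subset U\cap D_1$. Let $F$ be a path in $\Om$ from $E_1$ to $B(x,R/2)$. It meets $S(x,s)$ for all $s\in(R/2,R)$. By Observation~\ref{obs-chain}(2), $\Mod(D_k,F,\Om)<c\log2$ for large $k$, and then by \eqref{lower} the set $D_k$ misses one of these spheres. As $D_k$ is connected and accumulates at $x$, it lies in $B(x,R)$.
\end{proof}

\begin{lem}\label{lem-exist}
If $\Om$ is collared at $x$, then $x$ belongs to the impression of a prime chain.
\end{lem}

\begin{proof}
The function $|z|^4+t^2$ is strictly convex on $\R^3$. Hence there is an affine function $\ell$ which vanishes at $h(x)$ and is positive on the rest of $\overline B$. The compact caps $K_\delta=\overline B\cap\{\ell\le\delta\}$ shrink to $h(x)$ as $\delta\to0$. Fix $\delta_0\in(0,\ell(0))$ with $K_{\delta_0}\subset B\cup T$. For $0<\delta<\delta_0$ put
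\[
D^\delta=h^{-1}(B\cap\{\ell<\delta\}),\qquad E^\delta=h^{-1}(B\cap\{\ell=\delta\}),\qquad G^\delta=h^{-1}(B\cap\{\ell>\delta\}).
\]
These sets are connected, being homeomorphic to nonempty convex sets.

We check that $E^\delta$ is a cross-set. The set $D^\delta$ is open and $D^\delta\cup E^\delta=\Om\cap h^{-1}(K_\delta)$ is closed in $\Om$, so $E^\delta$ is closed in $\Om$. The open set $W=\Om\setminus(D^\delta\cup E^\delta)$ is connected. Indeed, a path in $\Om$ from any point of $W$ to $E^\delta$ enters $U\cap W=G^\delta$ before it first leaves $W$. So the components of $\Om\setminus E^\delta$ are $D^\delta$ and $W$. The set $E^\delta$ is relatively closed and not compact, hence its closure meets $\bd\Om$. The same follows for $D^\delta$ and $W$, as they contain $E^{\delta'}$ for $\delta'<\delta$ and for $\delta'>\delta$, respectively.

Consequently, for any sequence $\delta_k<\delta_0$ decreasing strictly to $0$, the sets $E_k=E^{\delta_k}$ form a chain with $D_k=D^{\delta_k}$. Since $h$ is a homeomorphism on $U\cup\Sigma$, we have $x\in\overline{D^\delta}\setminus\overline{E^\delta}$, and $E^\delta$ tends to $x$ as $\delta\to0$. Thus $x$ lies in the impression, and (b) follows from \eqref{upper}. Moreover, we can choose $\delta_k$ and $r_k>0$ inductively so that $E_k\cap B(x,r_k)=\emptyset$ and $E_{k+1}\subset B(x,r_k/2)$. Then \eqref{upper} gives (a) as well.
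\end{proof}

\begin{thm}[cf. Theorem 3.7 in \cite{aw}]\label{thm-main}
Let $f$ be a quasiconformal mapping of a collared domain $\Om\subset\Hei$ onto a domain $\Om'\subset\Hei$. For each $x\in\bd\Om$ there is exactly one prime end $[E_k(x)]$ of $\Om$ with impression $\{x\}$, and
\[
\tilde f(x)=\begin{cases}f(x),&x\in\Om,\\ [f(E_k(x))],&x\in\bd\Om,\end{cases}
\]
is a homeomorphism of $\overline\Om$ onto $\Om'\cup\bdyP\Om'$.

If $\Om$ is unbounded and is only assumed to be collared at its finite boundary points, then $\tilde f$ is a homeomorphism of $\overline\Om\setminus\{\infty\}$ onto $\Om'\cup\bdyP\Om'$ with the images of the prime ends of impression $\{\infty\}$ removed.
\end{thm}

\begin{proof}
Let $X=\overline\Om$ in the first case and $X=\overline\Om\setminus\{\infty\}$ in the second. By Lemma~\ref{lem-exist}, each $x\in X\setminus\Om$ lies in the impression of a prime end $[E_k(x)]$. By Lemma~\ref{lem-base} and Observation~\ref{obs-chain}(4), there is only one such prime end, and its impression is $\{x\}$. So the identity of $\Om$ extends, by $x\mapsto[E_k(x)]$, to an injection $\iota:X\to\Om\cup\bdyP\Om$. It omits exactly the prime ends whose impressions miss $X\setminus\Om$. By Observation~\ref{obs-chain}(3), there are none in the first case, and in the second they are those with impression $\{\infty\}$.

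Let $V\subset\Om$ be open. By Lemma~\ref{lem-base}, $\iota(x)\in V^*$ if and only if $V$ contains some $\Om\cap B(x,r)$. That is,
\[
\iota^{-1}(V^*)=X\setminus\overline{\Om\setminus V}.
\]
These sets are open in $X$. They form a base, because for $V=\Om\cap B(x,r)$ the right-hand side contains $x$ and lies in $\overline{B(x,r)}$. Hence $\iota$ is a homeomorphism onto its image. By Observation~\ref{obs-transfer}, so is $\tilde f=f_{\rm P}\circ\iota$.
\end{proof}

\begin{rem}\label{rem-conv}
We compare our statement and conventions with those of \cite{aw}.
\begin{enumerate}
\item The canonical prime end at $x$ is described in \cite{aw} by means of Heisenberg spheres rather than planes. Its impression is $\{x\}$, so by uniqueness it equals $[E_k(x)]$. Thus $\tilde f$ is the extension considered there.
\item Definition 3.9 in \cite{aw} lists $x\in\bd U$ without saying that $U$ contains all points of $\Om$ near $x$, although $U$ is called a neighborhood and is used as one in the proof of Theorem 3.6 there. Making this explicit loses nothing, since the conclusion of the theorem forces it. Indeed, the canonical chain has $D_k\subset U$ for large $k$, and continuity of $\tilde f$ at $x$ implies that $D_k$ contains some $\Om\cap B(x,r)$.
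\item Definition 3.5 in \cite{aw} places a further condition (c) on the sets $V$ defining the topology. As printed, it is incompatible with condition (b) of that definition, and we have left it out. The sets $D_k^*$, which serve as neighborhoods of $[E_k]$ in \cite{aw}, form a neighborhood base in our topology.
\item The point $\infty$ is not discussed in \cite{aw}, where impressions are taken to be nonempty. Theorem~\ref{thm-main} treats an unbounded $\Om$ both with and without a collar at $\infty$. In either case $\Om'$ may be unbounded.
\end{enumerate}
\end{rem}

\begin{rem}
The quasiconformality of $h$ was never used. Theorem~\ref{thm-main} therefore remains true if $h$ in Definition~\ref{def-collar} is merely a homeomorphism.
\end{rem}

\end{document}
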